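\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak g}\nc{\fu}{\mathfrak u}\nc{\fz}{\mathfrak z}
\nc{\fl}{\mathfrak l}\nc{\fj}{\mathfrak j}\nc{\fv}{\mathfrak v}
\nc{\cA}{\mathcal A}\nc{\cD}{\mathcal D}\nc{\cE}{\mathcal E}
\nc{\cF}{\mathcal F}\nc{\cG}{\mathcal G}\nc{\cJ}{\mathcal J}
\nc{\cK}{\mathcal K}\nc{\cL}{\mathcal L}\nc{\cO}{\mathcal O}
\nc{\cV}{\mathcal V}\nc{\cY}{\mathcal Y}
\nc{\bA}{\mathbb A}\nc{\bP}{\mathbb P}\nc{\bF}{\mathbb F}\nc{\bT}{\mathbf T}
\nc{\hG}{\widehat G}\nc{\tX}{\widetilde X}
\nc{\Ai}{\mathrm{Ai}}\nc{\Ad}{\mathrm{Ad}}\nc{\Rep}{\mathrm{Rep}}
\nc{\Bun}{\mathrm{Bun}_{J^+}}\nc{\Hk}{\mathrm{Hk}}\nc{\IC}{\mathrm{IC}}
\nc{\hl}{\overleftarrow h}\nc{\hr}{\overrightarrow h}

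\begin{document}
\title{A short construction of Airy sheaves for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jakob, Kamgarpour and Yi that an Airy automorphic datum determines a Hecke eigensheaf with semisimple eigenvalue. Rigidity follows from one fact of linear algebra: the nilradical of a Borel subalgebra is Lagrangian for the alternating form defined by Kostant's cyclic element. The proof needs neither a parametrization of double cosets nor a study of the closure of the relevant orbit. An appendix checks compatibility with the commutativity constraint, so no general theorem on rigid automorphic data is quoted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The Airy equation $y''=zy$ is singular only at infinity, and its formal type there determines it. It is the Fourier transform of an equation of rank one. Katz \cite{Ka87} studied its analogues over finite fields, which are the Fourier transforms of the Artin--Schreier sheaves attached to polynomials.

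Kamgarpour and Sage \cite{KS21} defined Airy connections for every simple group. Jakob, Kamgarpour and Yi \cite{JKY} then constructed the $\ell$-adic counterparts as Hecke eigenvalues, by the method of Heinloth, Ng\^o and Yun \cite{HNY}. Their construction underlies two later works. Yi \cite{Yi25} identifies the de Rham eigenvalues with Airy connections, and Xu and Yi \cite{XY26} study their Frobenius structures and monodromy.

\subsection{Overview of the main result}
Let $G$ be a split connected reductive group over $\bF_q$ with almost simple derived group, and let $\hG$ be its dual. As in \cite{JKY}, the characteristic $p$ is assumed to exceed the Coxeter number $h$. An Airy automorphic datum consists of a subgroup $J$ of the loop group at $\infty\in\bP^1$ and a character $\chi$ of a finite-dimensional quotient $J/J^+$; see Definition \ref{d:datum}. The components of the stack $\Bun$ of $G$-bundles with $J^+$-level structure are indexed by the set $M$ of coweights $\mu$ with $0\le\langle\alpha,\mu\rangle\le1$ for all positive roots $\alpha$. We work over $k=\overline{\bF}_q$.

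\begin{thm}[Jakob--Kamgarpour--Yi]\label{t:main}
Let $(J,\chi)$ be any Airy automorphic datum.
\begin{enumerate}
\item[(i)] For $\mu\in M$ there is exactly one simple $(J,\chi)$-equivariant perverse sheaf $\cA_\mu$ on $\Bun^\mu$. Every equivariant perverse sheaf on $\Bun^\mu$ is a direct sum of copies of it.
\item[(ii)] The sheaf $\cA=\bigsqcup_\mu\cA_\mu$ admits the structure of a Hecke eigensheaf.
\item[(iii)] Its eigenvalue $\Ai$ sends every $V\in\Rep(\hG)$ to a semisimple local system $\Ai_V$ on $\bA^1$. Moreover $\Ai$ has a Weil structure over $\bF_q$.
\end{enumerate}
\end{thm}

\subsection{Outline of the approach}
Most of the original proof, namely \cite[\S\S3--5 and Appendix A]{JKY}, concerns the orbits that can support equivariant sheaves. It builds a slice for each minuscule coweight from a principal $\mathfrak{sl}_2$-triple, factors the pro-unipotent Iwahori subgroup through that slice, and solves the relevance equations on it. It then finds equations for the relevant orbit by the Baker--Campbell--Hausdorff formula.

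We replace these steps by the following observation. Let $X=N^-+E_\theta$ be the cyclic element, $\fz$ its centralizer, and $\fu$ the nilradical of the Borel subalgebra. For the form $\kappa(X,[\,\cdot\,,\cdot\,])$, a dimension count gives
\[
\fu^\perp=\fu\oplus\fz .
\]
The leading term of a relevant element lies in the left side. Any leading term in the right side can be removed without changing the double coset. Rigidity follows by induction on the depth.

Section \ref{s:datum} recalls the datum, Section \ref{s:rigid} proves rigidity, and Section \ref{s:hecke} constructs the eigensheaf. For the tensor structure on the eigenvalue, \cite{JKY} refers to \cite{HNY,Yun14,JY22}. We construct it directly. The only point that takes work is its compatibility with the commutativity constraint, which is treated in Appendix \ref{a:comm}. A reader who takes this compatibility from the literature, as \cite{JKY} does, can omit the appendix.

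\subsection{Relation to earlier work}
The datum and the theorem are due to \cite{JKY}. The reduction to the open cells in \S\ref{ss:part1} is their argument, which goes back to \cite{HNY}. Lemma \ref{l:torus}(3) is a variant of a lemma in their appendix. The commutator pairing \eqref{eq:comm} and the intertwining argument of Lemma \ref{l:local} come from the theory of tame supercuspidal representations \cite{Ad98,Yu01}. Lemma \ref{l:fourier} is the usual change of polarization for a Heisenberg group. The use of cleanness and affineness in Section \ref{s:hecke} is from \cite{HNY,Yun14}.

The appendix uses Gaitsgory's degeneration \cite{Ga01} at a deeper level. Its duality argument is modelled on those used for shtukas in \cite{Xue,Sa23}. A related commutation of nearby cycles with direct image, in depth zero, appears in \cite{Fu26}.

\section{The Airy automorphic datum}\label{s:datum}

\subsection{Notation and setup}

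\subsubsection{The curve and the group}
Let $t$ be a coordinate on $\bP^1$ vanishing at $\infty$. Put $F=k(\!(t)\!)$ and $\bA^1=\mathrm{Spec}\,k[t^{-1}]$. Write $LG$ and $L^+G$ for the loop and positive loop groups at $\infty$, and put $L^-G=G(k[t^{-1}])$. Sheaves have coefficients in $\overline{\mathbb Q}_\ell$ with $\ell\ne p$, and $\cL_\psi$ is a fixed non-trivial Artin--Schreier sheaf.

Fix over $\bF_q$ a Borel subgroup $B=TU$, root vectors $E_\alpha$, and a non-degenerate invariant symmetric form $\kappa$ on $\fg$. Let $Z$ be the centre of $G$, let $W$ be the Weyl group, and let $\theta$ be the highest root. Put $N^-=\sum E_{-\alpha}$, the sum being over the simple roots.

\subsubsection{The principal grading}
Grade $\fg[t,t^{-1}]=\bigoplus_{r\in\mathbb Z}\fg_r$ by
\[
\deg(t^mE_\alpha)=\mathrm{ht}(\alpha)+mh,\qquad \deg(t^m\mathfrak t)=mh.
\]
The affine root $\alpha+m$ has root space $kt^mE_\alpha$ and root subgroup $U_{\alpha+m}$. The simple affine roots are those of degree one. They satisfy $\sum n_aa=1$, with $n_a>0$ and $\sum n_a=h$. Setting $t=1$ embeds each $\fg_r$ in $\fg$, and gives $\fg=\fg_1\oplus\dots\oplus\fg_h$. Put $\fu_r=\fu\cap\fg_r$ for $1\le r\le h$.

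Let $I(r)$, $r\ge1$, be the Moy--Prasad subgroups of the standard Iwahori subgroup. Then $I(r)/I(r+1)=\fg_r$, and commutators induce the Lie bracket. The image of $g\in I(r)$ in $\fg_r$ is written $\bar g$.

The group $N=N_G(T)(k[t,t^{-1}])$ maps onto the Iwahori--Weyl group $\widetilde W$ with kernel $T(k)$. Let $\Omega\subset\widetilde W$ be the stabilizer of the fundamental alcove. We identify $M=\Omega=X^*(Z\hG)$, sending $\mu\in M$ to the element of $\Omega$ in $Wt^\mu$.

\subsubsection{The Coxeter torus}
Put
\[
X=N^-+E_\theta,\qquad \tX=t^{-1}N^-+t^{-2}E_\theta\in\fg_{-h-1}.
\]
Let $\fz\subset\fg$ be the centralizer of $X$, with graded pieces $\fz_r=\fz\cap\fg_r$. Let $S\subset G_F$ be the centralizer of $\tX$, and put $S(r)=S(F)\cap I(r)$.

We use Kostant's slice theorem \cite{Ko63}, which holds for $p>h$ \cite[\S3]{Ri17}. If $\fv$ is a complement of $[N^-,\fu]$ in $\mathfrak b$ graded by height, then $N^-+\fv$ maps isomorphically to $\fg/\!/G$, and the centralizers in $\fg$ of its elements have dimension $\dim T$. Note that $E_\theta\in\fv$. The following facts are standard.

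\begin{lem}\label{l:torus}\mbox{}
\begin{enumerate}
\item The element $X$ is regular semisimple, and $S$ is a torus.
\item The image of $S(r)$ in $\fg_r$ is $\fz_r$.
\item Each $\mu\in\Omega$ has a representative $\dot\mu\in N\cap S(F)$, unique up to $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the slice theorem $X$ is regular and not nilpotent. The cyclic grading of $\fg$ comes from an automorphism, so the semisimple part $X_s\neq0$ also lies in $\fg_{-1}$. An element of $\fg_{-1}$ with a vanishing root coordinate is nilpotent, since the remaining roots are linearly independent. Hence $X_s$ is $T$-conjugate to a multiple of $X$, and $X$ is semisimple. Its centralizer $T_X\subset G$ is connected because $p$ is not a torsion prime \cite{St75}, so it is a torus. If $t=u^h$, then $\Ad\,\check\rho(u)$ sends $\tX$ to $u^{-h-1}X$. Thus $S$ is a torus.

(2) The same conjugation identifies $I(r)$ with the $\mu_h$-fixed points in the $r$-th congruence subgroup of $G(k[\![u]\!])$. It identifies $S(r)$ with the corresponding group for $T_X$. Taking fixed points is exact here, since $p\nmid h$.

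(3) A representative of $\mu$ preserves the grading. After multiplying it by an element of $T$, unique up to $Z$, it sends $\tX$ to $t^{-1}N^-+ct^{-2}E_\theta$. Then $X$ and $N^-+cE_\theta$ are conjugate points of the slice, so $c=1$.
\end{proof}

\subsection{The level group and the character}
Define
\[
\beta(A,A')=\kappa(X,[A,A'])\quad\text{on }\fg,\qquad
\phi(A)=\mathrm{Res}\,\kappa(\tX,A)\frac{dt}t\quad\text{on }\fg(F).
\]
The alternating form $\beta$ has radical $\fz$, and $\beta(\fg_r,\fg_{r'})=0$ unless $r+r'\equiv1\bmod h$.

Put $J^+=I(h+2)$. Through $I(h+1)/J^+=\fg_{h+1}$ we view $\phi$ as a homomorphism $I(h+1)\to\mathbb G_a$. It is invariant under conjugation by $I(1)$, and non-zero on $U_{a+1}$ for every simple affine root $a$. For $1\le r\le h$ we have
\begin{equation}\label{eq:comm}
\phi(u^{-1}g^{-1}ug)=\beta(\bar u,\bar g),\qquad g\in I(r),\quad u\in I(h+1-r).
\end{equation}

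Let $d=(h+1)/2$. For even $h$ we put $\fg_d=0$ and $I(d)=I(1+h/2)$. The group $I(d)/J^+$ is nilpotent of class at most two, and $p>2$. The truncated logarithm therefore identifies it with its Lie algebra, compatibly with conjugation and root subgroups, and
\[
\log(gg')=\log g+\log g'+\tfrac12[\log g,\log g'].
\]

A \emph{polarization} is a subspace $\fl\subset\fg_d$ that maps isomorphically onto a Lagrangian subspace of $\fg_d/\fz_d$. Let $K\subset I(d)$ be the preimage of $\fl$. Then $\phi\circ\log$ is a homomorphism on $K$, invariant under $S(1)$, and we denote it again by $\phi$. Put $J=S(1)K$. Let $\chi$ be any multiplicative rank one local system on $J/J^+$ that extends $\phi^*\cL_\psi$ on $K$. The image $\fj_r$ of $J\cap I(r)$ in $\fg_r$ is
\begin{equation}\label{eq:graded}
\fj_r=\fz_r\quad(r<d),\qquad \fj_d=\fz_d\oplus\fl,\qquad \fj_r=\fg_r\quad(r>d).
\end{equation}

\begin{defe}[\cite{JKY}]\label{d:datum}
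An Airy automorphic datum is such a pair $(J,\chi)$, defined over $\bF_q$, with $\fl=0$ if $h$ is even and $\fl=\fu_d$ if $h$ is odd.
\end{defe}

For $h=2n+1$, the group $K$ is the one called $P(1+n)$ in \cite{JKY}.

\subsection{The moduli stack of $G$-bundles with level structure}
Uniformization gives $\Bun=L^-G\backslash LG/J^+$. The centre $Z$ acts trivially on $L^-G\backslash LG$. By Lemma \ref{l:torus}(3), $\Omega$ therefore acts on $\Bun$ by right translation. It permutes the components simply transitively.

Let $\Bun^\circ$ be the open substack where the underlying bundle is trivial. Since $J^+\subset\ker(L^+G\to G)$, it is the scheme $G\backslash L^+G/J^+$. For a scheme $Y$ of finite type, $\cD(Y,\chi)$ denotes the category of $(J,\chi)$-equivariant constructible complexes on $Y\times\Bun$. It is a full subcategory of the derived category, because $J/J^+$ is connected and unipotent.

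\subsection{Odd Coxeter number}\label{ss:odd}
Suppose $h=2n+1$, so that $G$ has type $A_{2n}$ and $d=n+1$. The polarization $\fu_d$ need not be stable under $\Omega$, and we replace it by one that is. The group $S(1)\cap K=S(d+1)$ does not depend on $\fl$. So $\chi|_{S(1)}$ determines a pair $(J,\chi)$ for every polarization.

\begin{lem}\label{l:fourier}
Let $(J,\chi)$ and $(J',\chi')$ arise in this way from polarizations with $(\fl+\fl')\cap\fz=0$. There is a perverse $t$-exact equivalence $\cD(Y,\chi')\simeq\cD(Y,\chi)$ that preserves components and commutes with Hecke operators. It commutes with $\Omega$ if $\fl$ and $\fl'$ are $\Omega$-stable.
\end{lem}

\begin{proof}
The two characters agree on $J\cap J'$. The form $\beta$ pairs $J/(J\cap J')=\fl/(\fl\cap\fl')$ perfectly with $\fl'/(\fl\cap\fl')$. Let $m$ be the dimension of these spaces. Writing $\int$ for direct image with compact support, put
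\[
\Phi\cF(b)=\int_{l\in J/(J\cap J')}\cF(bl)\,\chi(l)^{-1}[m],
\]
and define $\Phi'$ symmetrically. By \eqref{eq:comm},
\[
\Phi'\Phi\cF(b)=\int_l\cF(bl)\,\chi(l)^{-1}\int_{l'}\cL_\psi(\beta(l',l))[2m]=\cF(b)(-m),
\]
and likewise for $\Phi\Phi'$. Both functors are left $t$-exact by Artin's theorem \cite[4.1.2]{BBD}. They are mutually inverse up to a twist, so they are exact. They involve only the level structure at $\infty$, which gives the remaining assertions.
\end{proof}

Let $\Pi=\sum_{i<h}E_{i,i+1}+tE_{h,1}$. After conjugating by $T$, we may assume that $\tX$ is a multiple of $\Pi^{-h-1}$. Then $\fg_d=\{D\Pi^d: D\text{ diagonal}\}$. Here $\fz_d$ consists of the scalar $D$, and $\fu_d$ of those $D$ whose last $n+1$ entries vanish. The group $\Omega$ acts through powers of $\Ad\,\Pi$, which permutes the entries of $D$ cyclically and preserves $\beta$.

Choose a primitive $h$-th root of unity $\zeta$. Let $\fl$ be the span of the eigenvectors $D=(\zeta^{ij})_i$ for $1\le j\le n$. It is isotropic, since $j+j'\not\equiv0\bmod h$ in this range, so it is a polarization. A non-zero polynomial of degree at most $n$ cannot vanish at $n+1$ points, so $(\fz_d\oplus\fl)\cap\fu_d=0$.

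By Lemma \ref{l:fourier} we may use this $\fl$ from now on. For either parity of $h$ we then have
\begin{equation}\label{eq:normal}
\Omega\text{ normalizes }(J,\chi),\qquad\text{and}\qquad \fg_d=\fu_d\oplus\fj_d .
\end{equation}
Indeed, $\dot\mu$ centralizes $S(1)$ and preserves $K$ and $\phi$.

\section{Rigidity of the Airy automorphic datum}\label{s:rigid}

The \emph{stabilizer} of $g\in G(F)$ is $J\cap g^{-1}L^-Gg$. The double coset $L^-GgJ$ is \emph{relevant} if $\chi$ is trivial on the neutral component of the stabilizer. An equivariant complex has zero stalks on all other double cosets.

\begin{thm}\label{t:rigid}
The relevant double cosets are the $L^-G\dot\mu J$ with $\mu\in\Omega$. Their stabilizers are connected and unipotent.
\end{thm}

The proof rests on the following lemma.

\begin{lem}\label{l:lagrangian}
The orthogonal of $\fu$ with respect to $\beta$ is $\fu\oplus\fz$.
\end{lem}

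\begin{proof}
We have $\kappa(X,[\fu,\fu])=0$, because $[\fu,\fu]$ involves only roots of height at least two. Also $\fu\cap\fz=0$, because $\fz$ consists of semisimple elements. So $\fu$ is an isotropic subspace of the symplectic space $\fg/\fz$, whose dimension is $2\dim\fu$.
\end{proof}

We now prove Theorem \ref{t:rigid} in three parts.

\subsection{Part (i): reduction to $I(1)$}\label{ss:part1}
Let $L^-GgJ$ be relevant. By the Birkhoff decomposition we may take $g=\dot wi$, with $w\in\widetilde W$ and $i\in I(1)$. Suppose that $wa$ has negative constant term for some simple affine root $a$. Then $U_{w(a+1)}\subset L^-G$. So the stabilizer contains $i^{-1}U_{a+1}i$, on which $\chi$ is non-trivial. This is a contradiction.

Hence the image under $w$ of the closed fundamental alcove contains the origin, which means that $w\in W\Omega$. By \eqref{eq:normal} we may translate by $\Omega$ and assume that $g\in I(1)$.

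\subsection{Part (ii): removing leading terms}
Suppose that $g\in I(r)$ with $r\le d$. We claim that $\bar g\in\fu_r+\fj_r$. For $r=d$ this is \eqref{eq:normal}.

Let $r<d$, and let $\alpha$ be a root of height $h+1-r$. This height exceeds $d$, so $g^{-1}U_\alpha g$ lies in $K$, and hence in the stabilizer. Since $\phi$ vanishes on $U_\alpha$, formula \eqref{eq:comm} gives
\[
\phi(g^{-1}ug)=\beta(\bar u,\bar g)\qquad(u\in U_\alpha).
\]
Relevance forces $\beta(\fu_{h+1-r},\bar g)=0$. The other graded pieces of $\fu$ are orthogonal to $\bar g$ for reasons of degree. By Lemma \ref{l:lagrangian}, $\bar g\in\fu_r\oplus\fz_r$, which proves the claim.

We can therefore move $g$ into $I(r+1)$, multiplying it on the left by an element of $U\cap I(r)$ and on the right by an element of $J\cap I(r)$. This does not change the double coset. Once $r>d$ we have $g\in J$.

\subsection{Part (iii): the unit coset}
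The stabilizer of $1$ is $L^-G\cap J=U\cap J$. For $r\le d$ we have $\fu_r\cap\fj_r=0$, by Lemma \ref{l:lagrangian} and \eqref{eq:normal}. So $U\cap J$ is the product of the root subgroups of height greater than $d$. This group is connected and unipotent, and $\phi$ vanishes on it. Translation by $\Omega$ finishes the proof. \qed

\section{Geometric Hecke operators and eigensheaves}\label{s:hecke}

\subsection{Automorphic sheaves}
Let $j:O\hookrightarrow\Bun^0$ be the relevant orbit in the neutral component. As an orbit of $J/J^+$ on the scheme $\Bun^\circ$, it is locally closed. By Theorem \ref{t:rigid} it is an affine space, and $\chi$ descends to a rank one local system $\cL$ on it. Put $\cA_0=j_!\cL[\dim O]$. Let $\cA_\mu$ be its translate by $\mu\in\Omega$, and put $\cA=\bigsqcup\cA_\mu$.

\begin{prop}\label{p:sheaves}
The complex $\cA_0$ is a simple perverse sheaf, and it equals $j_*\cL[\dim O]$. The functor $\cE\mapsto\cE\boxtimes\cA_\mu$ is an equivalence from $D^b_c(Y)$ onto the objects of $\cD(Y,\chi)$ supported on the component $\mu$.
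\end{prop}

\begin{proof}
By Theorem \ref{t:rigid}, an equivariant complex on $Y\times\Bun^0$ is extended by zero from $Y\times O$. This applies to $j_*\cL$. Hence $j_!\cL=j_*\cL$, and $\cA_0$ is the intermediate extension. The stabilizer of the base point of $O$ is connected and unipotent, and $\chi$ is trivial on it. So restriction to that point identifies equivariant complexes on $Y\times O$ with $D^b_c(Y)$. The other components follow by translation.
\end{proof}

This proves Theorem \ref{t:main}(i). It also shows that $\cE\mapsto\cE\boxtimes\cA$ identifies $D^b_c(Y)$ with the category of $\Omega$-equivariant objects of $\cD(Y,\chi)$.

\subsection{Geometric Hecke operators}
Let $\Hk$ classify a point $x\in\bA^1$, two objects of $\Bun$, and an isomorphism between them away from $x$. Write $\pi,\hl,\hr$ for its three projections. The geometric Satake equivalence \cite{MV07} attaches to $V\in\Rep(\hG)$ a complex $\IC_V$ on $\Hk$, normalized to be perverse on the fibres of $\pi\times\hr$. The Hecke operator is
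\[
\bT_V\cF=(\pi\times\hr)_!(\hl^*\cF\otimes\IC_V).
\]
On the support of $\IC_V$, the maps $\pi\times\hl$ and $\pi\times\hr$ are projective, and they are locally trivial fibrations in the smooth topology. If $V$ has central character $\nu$, then $\bT_V$ moves the component $\mu$ to $\mu+\nu$. Hecke operators commute with the actions of $J$ and $\Omega$.

The operator with two moving points satisfies
\[
\bT_V\bT_{V'}\cong\bT_{V\boxtimes V'}\cong\bT_{V'}\bT_V,
\]
and it restricts to $\bT_{V\otimes V'}$ on the diagonal. Suppose we are given isomorphisms $\varphi_V:\bT_V\cA\cong\Ai_V\boxtimes\cA$. The two factorizations then give, respectively, isomorphisms
\[
\iota,\iota':\bT_{V\boxtimes V'}\cA\cong\Ai_V\boxtimes\Ai_{V'}\boxtimes\cA .
\]

\begin{defe}\label{d:eigen}
An eigensheaf structure on $\cA$ consists of a symmetric monoidal functor $\Ai$ from $\Rep(\hG)$ to local systems on $\bA^1$, and isomorphisms $\varphi_V$, natural in $V$ and compatible with the unit, such that
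\begin{enumerate}
\item[(a)] $\iota$ restricts to $\varphi_{V\otimes V'}$ on the diagonal;
\item[(b)] $\iota=\iota'$.
\end{enumerate}
\end{defe}

These conditions generate the compatibilities for any number of moving points; see \cite[\S2]{Ga07}.

\subsection{The eigenvalue}
The complex $\bT_V\cA$ is $\Omega$-equivariant. By Proposition \ref{p:sheaves} there are functorial complexes $\Ai_V\in D^b_c(\bA^1)$ and $\Omega$-equivariant isomorphisms $\varphi_V$. Restricting $\iota$ to the diagonal makes $V\mapsto\Ai_V$ a monoidal functor satisfying (a). Associativity is inherited from composition of Hecke operators. In particular $\Ai_V\neq0$ for $V\ne0$, since the unit is a summand of $V\otimes V^*$.

\begin{prop}\label{p:lisse}
Each $\Ai_V$ is a semisimple local system placed in degree zero.
\end{prop}

\begin{proof}
We may assume that $V$ is irreducible, with central character $\nu$. Fix $x\in\bA^1(k)$. Let $\Hk_x$ be the support of $\IC_V$ over $x$, and let $\Hk_x^\circ$ be the preimage of $\Bun^\circ$ under $\hl$. Locally on $\Hk_x$, the complex $\hl^*\cA_0\otimes\IC_V$ is an external product. So it is perverse, and it is both the $!$-extension and the $*$-extension of its restriction to $\Hk^\circ_x$.

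The map $f=\hr|_{\Hk_x^\circ}$ is affine. Indeed, a modification of a bundle $\cE$ at $x$ into a trivial bundle amounts to a section of $\cE$ over $\bP^1\setminus\{x\}$, taken up to $G$. We remove the ambiguity by requiring the section to pass through the point of $\cE_\infty$ marked by the level structure. These sections form an ind-affine ind-scheme over $\Bun$, in which $\Hk_x^\circ$ is closed and of finite type.

As $\hr$ is proper on $\Hk_x$, the complex $\Ai_{V,x}\otimes\cA_\nu$ is the image of one perverse sheaf under both $f_!$ and $f_*$. It is perverse by Artin's theorem \cite[4.1.1, 4.1.2]{BBD}. Thus $\Ai_V$ is a sheaf.

The maps from the stalk at $x$ to the geometric generic stalk form a morphism of monoidal functors on $\Rep(\hG)$. Such a morphism is invertible, the inverse for $V$ being the transpose of the map for $V^*$. So $\Ai_V$ is a local system.

Finally, $\hl^*\cA_0\otimes\IC_V[1]$ is the intersection complex on $\Hk$ of a local system with finite monodromy. Apply the decomposition theorem \cite[6.2.5]{BBD} to $\pi\times\hr$ over the scheme $\bA^1\times\Bun^\circ\dot\nu$. It shows that $\Ai_V[1]\boxtimes\cA_\nu$ is semisimple there. Hence $\Ai_V$ is semisimple.
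\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}
It remains to arrange (b) and to construct the Weil structure. The automorphism $\iota'\iota^{-1}$ is $\Omega$-equivariant, so it comes from an automorphism $R_{V,V'}$ of $\Ai_V\boxtimes\Ai_{V'}$. On the diagonal, $\Ai$ sends the commutativity constraint to $R_{V,V'}$ followed by the flip. The next statement is proved in Appendix \ref{a:comm}.

\begin{prop}\label{p:scalar}
For irreducible $V$ and $V'$, the automorphism $R_{V,V'}$ is a scalar $b(V,V')$.
\end{prop}

A Hecke operator is moved past a composite one factor at a time. So $b(-,V')$ is a tensor automorphism of the identity functor of $\Rep(\hG)$, that is, an element of $Z\hG$. By symmetry, $b$ is a bicharacter of $\Omega=X^*(Z\hG)$ with $b(\nu,\nu')b(\nu',\nu)=1$. If $b(V,V)=-1$, then $\Ai_{\wedge^mV}\cong\mathrm{Sym}^m\Ai_V\ne0$ for all $m$, which is absurd. Thus $b$ is alternating.

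Writing $\Omega$ as a sum of cyclic groups, we find a bicharacter $c$ with $b(\nu,\nu')=c(\nu',\nu)/c(\nu,\nu')$. For $V$ of central character $\nu$, multiply $\varphi_V$ on $\bT_V\cA_\mu$ by $c(\mu,\nu)$. This multiplies $\iota$ and $\iota'$ by
\[
c(\mu,\nu+\nu')\,c(\nu',\nu)\qquad\text{and}\qquad c(\mu,\nu+\nu')\,c(\nu,\nu'),
\]
so (b) now holds. Condition (a) still holds once we multiply the monoidal constraint by the cocycle $c(\nu',\nu)$. By (a) and (b), the resulting functor $\Ai$ is symmetric. Together with Proposition \ref{p:lisse}, this proves (ii) and the first assertion of (iii).

For the Weil structure, fix a square root of $q$ to normalize the Satake sheaves. If $h$ is even, every construction above is defined over $\bF_q$. If $h$ is odd, Frobenius carries $\fl$ to another $\Omega$-stable polarization $\fl'$. Both lie in the sum of the non-trivial eigenspaces of $\Ad\,\Pi$, so Lemma \ref{l:fourier} identifies their monoidal functors. In either case we get a monoidal isomorphism $\mathrm{Fr}^*\Ai\cong\Ai$. Rescaling by $c$ does not affect it. \qed

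\appendix
\section{On the commutativity constraint}\label{a:comm}

To prove Proposition \ref{p:scalar}, we let one moving point tend to $\infty$. Its Hecke operator then becomes a multiple of translation by an element of $\Omega$.

\begin{rem}
Some input beyond Proposition \ref{p:sheaves} is needed. Consider a $\mathrm{PGL}_2$-local system on a curve whose monodromy is the Klein four-group. The representations of that group twisted by its non-trivial $2$-cocycle form a category with one simple object. Tensor product defines a factorizable action of $\Rep(\mathrm{PGL}_2)$ on this category, for which $R$ is not scalar.
\end{rem}

We write $\Psi$ for nearby cycles. This functor is perverse $t$-exact, and it commutes with smooth pullback, proper direct image and external products. We also use two facts on universally locally acyclic (ULA) complexes on separated schemes of finite presentation \cite[Theorem 1.7, Proposition 1.8]{HS23}:
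\begin{itemize}
\item Over a valuation ring with algebraically closed fraction field, a constructible complex on the generic fibre has a unique ULA extension. Its special fibre is given by $\Psi$.
\item With finite coefficients, a ULA complex over a filtered colimit of rings comes from a ULA complex over one of those rings.
\end{itemize}

\subsection{The local Hecke category}
For $\nu\in\Omega$, let $\delta_\nu$ be the translate of $\chi$ to $\dot\nu J\subset LG/Z$, extended by zero. The next lemma holds over any algebraically closed extension of $k$, and also with coefficients in a sufficiently large finite field of characteristic $\ell$.

\begin{lem}\label{l:local}
A complex on the component $\nu$ of $LG/Z$ that is $(J,\chi)$-equivariant on both sides has the form $Q\otimes\delta_\nu$, where $Q$ is a complex of vector spaces.
\end{lem}

\begin{proof}
Suppose the stalk at $g$ is non-zero. Then $\chi(u)=\chi(g^{-1}ug)$ on every connected subgroup of $J\cap gJg^{-1}$. It suffices to deduce that $g\in\dot\nu ZJ$.

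Write $g=i\dot wi'$ with $i,i'\in I(1)$ and $\dot w\in N$. If $\deg(wa)\ge2$ for a simple affine root $a$, the condition fails on $iU_{w(a+1)}i^{-1}\subset J^+$. Since $\sum n_a\deg(wa)=h$, all these degrees equal one, and $w\in\Omega$. The condition on $I(h+1)$ now says that $\dot w$ fixes $\tX$. So we may translate by $\dot w$ and assume that $g\in I(1)$.

Let $g\in I(r)$ with $r\le d$. Apply \eqref{eq:comm} to $u\in K\cap I(h+1-r)$. It shows that $\bar g$ is orthogonal to $\fg_{h+1-r}$ if $r<d$, and to $\fl$ if $r=d$. By \eqref{eq:graded}, $\bar g\in\fj_r$. Induction on $r$ gives $g\in J$.
\end{proof}

\subsection{Degeneration of Hecke operators}
Let $s=(s_i)$ be the $t$-coordinates of one or two moving points, which may now meet $\infty$. Put $f=\prod(t-s_i)$, and let $\cO_s$ be the ring of functions on the formal neighbourhood of $tf=0$. As $s$ varies, consider the groups
\[
\cG=G(\cO_s[1/f])/Z\ \supset\ \cJ\ \supset\ \cJ^+,
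\]
where $\cJ$ and $\cJ^+$ are the preimages of $J$ and $J^+$ under $G(\cO_s)\to L^+G$. These two subgroups are pro-smooth over the space of parameters $s$, and $\cJ$ carries the pullback of $\chi$. The quotient $\cG/\cJ^+$ is a bundle over the Beilinson--Drinfeld Grassmannian. Its fibre at $s=0$ is $LG/ZJ^+$.

Where all $s_i\ne0$, we have $\cG=(L^+G\times L_sG)/Z$, with $L_sG$ the loop group at the moving points. There we put $\cK_V=\delta_0\boxtimes\IC_V$ for one point, and define $\cK_{V\boxtimes V'}$ similarly for two. These complexes are $(\cJ,\chi)$-equivariant on both sides. They are ULA on this locus, and are supported on a closed subscheme $\cY\subset\cG/\cJ^+$ of finite type.

The group $\cG$ acts by regluing on bundles trivialized over $\cO_s$. We write $\star$ for $!$-convolution over $\cJ$, both for this action and for the group law. With one moving point and $s\neq0$, we have $\cF\star\cK_V=\bT_V\cF$ and $\cK_{V'}\star\cK_V=\cK_{V\otimes V'}$. At $s=0$, the functor $-\star\delta_\nu$ is translation by $\nu$.

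Let $V$ have central character $\nu$. Equivariance passes to nearby cycles, so Lemma \ref{l:local} gives
\[
\Psi\cK_V=Q_V\otimes\delta_\nu .
\]
By $t$-exactness, $Q_V$ is a vector space in degree zero. If $a$ is the convolution map, the K\"unneth isomorphism and the base change map $a_!\Psi\to\Psi a_!$ give natural associative morphisms
\begin{equation}\label{eq:lax}
\Psi\cF\star\Psi\cK\longrightarrow\Psi(\cF\star\cK).
\end{equation}
The map $a$ is not proper, so their invertibility needs an argument.

\begin{lem}\label{l:monoidal}
Let $V$ and $V'$ have central characters $\nu$ and $\nu'$. The map $Q_V\otimes Q_{V'}\to Q_{V\otimes V'}$ given by \eqref{eq:lax} is an isomorphism.
\end{lem}

\begin{proof}
The map $a$ is proper on the support of the twisted product for $s\ne0$. It is also proper on the support of the nearby cycles, by Lemma \ref{l:local}. The composite $a_!\Psi\to\Psi a_!=\Psi a_*\to a_*\Psi$, which forgets supports, is therefore invertible. So our map is injective, and it suffices to compare dimensions.

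Choose integral models of $\chi$, $\IC_V$ and $\IC_{V'}$, form the fusion product, and reduce modulo the maximal ideal. This preserves Euler characteristics of stalks of nearby cycles. Let $\cK$ be the resulting reduction of $\cK_{V\boxtimes V'}$.

Put $P=k[\![s_1,s_2]\!]$ and fix an algebraic closure of its fraction field. Let $\cV$ be the Riemann--Zariski space of valuation rings of this closure that dominate $P$. It is an inverse limit of closed fibres of integral proper $P$-schemes. These fibres are connected because $P$ is henselian, so $\cV$ is connected. For $v\in\cV$, Lemma \ref{l:local} gives $\Psi_v\cK=Q_v\otimes\delta_{\nu+\nu'}$. Let $e(v)$ be the Euler characteristic of $Q_v$.

We claim that $e$ is locally constant. The ULA extension of $\cK$ over $v$ comes from a finitely generated $P$-subalgebra $P'\subset v$. Let $C$ be the closed fibre of $\mathrm{Spec}\,P'$ over $P$. For $v'$ in the open set $\{v'\supset P'\}$, the complex $\Psi_{v'}\cK$ is the geometric fibre of this extension at the centre of $v'$. Every point $y\in C$ is such a centre, so the fibre at $y$ has the form $Q_y\otimes\delta_{\nu+\nu'}$. Over $C$ the family $\cY$ is constant. If $y$ specializes to $y'$, the fibre at $y'$ is thus the nearby cycle complex of a complex defined over $k$, in a constant family. Hence $Q_{y'}\cong Q_y$. As $C$ is noetherian, the claim follows.

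So $e$ is constant. We evaluate it at two valuations of rank two, for which $\Psi_v$ can be computed in two steps.

For the first, let $s_1\to s_2$ and then $s_2\to0$. The complex $\cK$ is ULA at the generic point of the diagonal, where it restricts to $\cK_{V\otimes V'}$. So $e=\dim Q_{V\otimes V'}$.

For the second, let $s_1\to0$ and then $s_2\to0$. During the first step the family is a product, and the result is $\Psi\cK_V\boxtimes\IC_{V'}$. Now $\delta_\nu\boxtimes\IC_{V'}$ is the left translate of $\cK_{V'}$ by $\dot\nu\in G(k[t,t^{-1}])$. This element is a section of $\cG$ over the whole line $s_1=0$, so the translation commutes with the second step. Hence $e=\dim Q_V\cdot\dim Q_{V'}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:scalar}}
Let $\eta$ be a geometric generic point of the disc at $\infty$. For $\cF=\cA_\mu$, the morphism \eqref{eq:lax} amounts to a linear map
\[
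a_{\mu,V}:Q_V\to\Ai_{V,\eta},
\]
which is natural in $V$ and invertible for the trivial representation. Let $V$ and $V'$ be irreducible, with central characters $\nu$ and $\nu'$.

We first show that $a_{0,V'}$ is surjective. By naturality, the image of $a_{0,V'^*\otimes V'}$ contains the coevaluation tensor in $\Ai_{V'^*,\eta}\otimes\Ai_{V',\eta}$. By associativity of \eqref{eq:lax} and Lemma \ref{l:monoidal}, this image is $\mathrm{im}(a_{\nu',V'^*})\otimes\mathrm{im}(a_{0,V'})$. The coevaluation tensor is non-degenerate because $\Ai$ is monoidal. Surjectivity follows.

Now fix $x\in\bA^1(k)$. Regluing near $\infty$ acts on the Hecke stack at $x$, compatibly with its two projections and with $\IC_V$. The operator $\bT_{V,x}$ is a twisted external product followed by a proper direct image. Both operations are compatible with the K\"unneth and base change maps. So $\bT_{V,x}$ carries the morphism \eqref{eq:lax} for $(\cA_0,\cK_{V'})$ to the one for $(\bT_{V,x}\cA_0,\cK_{V'})$.

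The sources of these two morphisms are identified by commuting $\bT_{V,x}$ with a translation. This induces the identity of $\Ai_{V,x}\otimes Q_{V'}$, since $\varphi_V$ is $\Omega$-equivariant. Their targets are identified by $R_{V,V'}$. Thus, on the stalk at $(x,\eta)$,
\[
R_{V,V'}\circ(1\otimes a_{0,V'})=1\otimes a_{\nu,V'} .
\]
Since $a_{0,V'}$ is surjective, $R_{V,V'}$ acts on this stalk through the second factor only. It is a section of the local system $\mathcal End(\Ai_V)\boxtimes\mathcal End(\Ai_{V'})$ on $\bA^2$, so the same holds on every stalk. Exchanging $V$ and $V'$ shows that it also acts through the first factor only. Hence it is a scalar. \qed

\begin{thebibliography}{Yun14}

\bibitem[Ad98]{Ad98} J. Adler, \emph{Refined anisotropic $K$-types and supercuspidal representations}, Pacific J. Math. \textbf{185} (1998).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

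\bibitem[Fu26]{Fu26} C. Fu, \emph{Depth-zero local Langlands via shtukas in mixed characteristic}, arXiv:2610.16445.

\bibitem[Ga01]{Ga01} D. Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. \textbf{144} (2001).

\bibitem[Ga07]{Ga07} D. Gaitsgory, \emph{On de Jong's conjecture}, Israel J. Math. \textbf{157} (2007).

\bibitem[HS23]{HS23} D. Hansen and P. Scholze, \emph{Relative perversity}, Comm. Amer. Math. Soc. \textbf{3} (2023); arXiv:2109.06766.

\bibitem[HNY]{HNY} J. Heinloth, B.-C. Ng\^o and Z. Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. \textbf{177} (2013).

\bibitem[JKY]{JKY} K. Jakob, M. Kamgarpour and L. Yi, \emph{Airy sheaves for reductive groups}, Proc. Lond. Math. Soc. \textbf{126} (2023); arXiv:2111.02256.

\bibitem[JY22]{JY22} K. Jakob and Z. Yun, \emph{Euphotic representations and rigid automorphic data}, Selecta Math. \textbf{28} (2022).

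\bibitem[KS21]{KS21} M. Kamgarpour and D. Sage, \emph{Rigid connections on $\bP^1$ via the Bruhat--Tits building}, Proc. Lond. Math. Soc. \textbf{122} (2021).

\bibitem[Ka87]{Ka87} N. Katz, \emph{On the monodromy groups attached to certain families of exponential sums}, Duke Math. J. \textbf{54} (1987).

\bibitem[Ko63]{Ko63} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963).

\bibitem[MV07]{MV07} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007).

\bibitem[Ri17]{Ri17} S. Riche, \emph{Kostant section, universal centralizer, and a modular derived Satake equivalence}, Math. Z. \textbf{286} (2017).

\bibitem[Sa23]{Sa23} A. Salmon, \emph{Unipotent nearby cycles and the cohomology of shtukas}, Compos. Math. \textbf{159} (2023).

\bibitem[St75]{St75} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975).

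\bibitem[XY26]{XY26} D. Xu and L. Yi, \emph{Frobenius structure on rigid connections and arithmetic applications}, arXiv:2603.09252.

\bibitem[Xue]{Xue} C. Xue, \emph{Smoothness of cohomology sheaves of stacks of shtukas}, arXiv:2012.12833.

\bibitem[Yi25]{Yi25} L. Yi, \emph{An explicit local geometric Langlands for supercuspidal representations: the toral case}, arXiv:2506.13179.

\bibitem[Yu01]{Yu01} J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[Yun14]{Yun14} Z. Yun, \emph{Rigidity in automorphic representations and local systems}, Current Developments in Mathematics 2013, 73--168.

\end{thebibliography}
\end{document}
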